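# Hyperbolicity along strictly nef divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a complex projective manifold of dimension $n$, and $\alpha$ a nef class with $\alpha^n=0$ and $K_X\cdot\alpha^{n-1}>0$. We attach to $\alpha$ a foliation, possibly zero. Outside a proper closed subset, we show that the degree of a curve not tangent to this foliation is bounded linearly by its genus and its $\alpha$-degree, and we prove the analogous statement for entire curves. The tangency condition can be dropped if the foliation is regular or algebraically integrable, or if $n=2$. As a consequence, a strictly nef divisor on any projective surface behaves like an ample one on curves of bounded genus and on entire curves. We also extend Serrano's theorem on surfaces from the canonical bundle to the cotangent bundle, with two explicit exceptions.

**Contents**

1. Introduction
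2. Preliminary results
3. Restriction to curves of small degree, Proof of Theorem 1.4
4. Curves transverse to the foliation, Proof of Theorem 1.3 (1)
5. Curves tangent to the foliation, Proof of Theorem 1.3 (2)–(4)
6. Surfaces and threefolds, Proofs of Theorem 1.2 and Corollary 1.6

## 1. Introduction

All varieties are complex. A $\mathbb Q$-Cartier divisor $L$ on a projective variety $X$ is *strictly nef* if it has positive degree on every curve. Mumford's ruled surface shows that such a divisor need not be ample [Har70, Example 10.6].

Serrano conjectured that, on a smooth $X$, the divisor $K_X+tL$ is ample for $t\gg1$, and he proved this for surfaces [Ser95]. Campana, Chen and Peternell settled smooth threefolds up to a Calabi–Yau case [CCP08]. Wang and Zhong did the same for $\mathbb Q$-factorial Gorenstein terminal threefolds [WZ21]. The generalised abundance theorem of the recent preprint [OAI26] gives the conjecture for all klt varieties with $K_X$ pseudo-effective.

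Serrano's conjecture says that $K_X$ is large on the curves on which $L$ is small. The conjectures of Green–Griffiths, Lang and Vojta then predict that these curves have large genus, even when $X$ is rational. This paper is about that prediction.

Fix an ample divisor $A$ on $X$. A *parametrized curve* is a non-constant holomorphic map $\varphi:B\to X$, where $B$ is a compact Riemann surface or $\mathbb C$. For a $(1,1)$-class or $\mathbb Q$-Cartier divisor $\beta$, we write $h_\varphi(\beta)$ for the degree of $\varphi^*\beta$ in the first case, and for Nevanlinna's characteristic function in the second. We say that $\varphi$ is *$c$-controlled by $\beta$* if
$$h_\varphi(A)\le c\,\bigl(g(B)+h_\varphi(\beta)\bigr)\quad(B\text{ compact}),\qquad \limsup_{r\to\infty}\frac{h_\varphi(\beta)(r)}{h_\varphi(A)(r)}\ge\frac1c\quad(B=\mathbb C).$$

**Question 1.1.** *Let $L$ be a strictly nef divisor on a projective variety $X$. Is there $c>0$ such that every parametrized curve in $X$ is $c$-controlled by $L$?*

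A positive answer implies that curves of bounded geometric genus and bounded $L$-degree form a bounded family. It also excludes entire curves with $h_\varphi(L)=o(h_\varphi(A))$. The genus term cannot be omitted (Example 6.1). Our first result settles the case of surfaces.

**Theorem 1.2.** *Let $L$ be a strictly nef $\mathbb Q$-Cartier divisor on an integral projective surface $X$.*

1. *There is $c>0$ such that every parametrized curve in $X$ is $c$-controlled by $L$.*
2. *Suppose that $X$ is smooth. Then the $\mathbb Q$-twisted bundle $\Omega^1_X\langle tL\rangle$ is ample for $t\gg1$, except in the following situation: $L^2=0$, and $X$ carries a foliation $\mathcal F$ with $K_{\mathcal F}\cdot L\le0$ which is a pencil of rational curves or is birational to a Hilbert modular foliation.*

Both exceptions occur (Example 6.2).

Now let $X$ be smooth of dimension $n$, and let $\alpha\in H^{1,1}(X,\mathbb R)$ be nef with $\alpha^n=0$ and $\alpha^{n-1}\neq0$. Slopes of sheaves are taken with respect to the movable curve class
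$$\gamma:=\frac{\alpha^{n-1}}{A\cdot\alpha^{n-1}}.$$
Let $\mathcal F_\alpha\subseteq T_X$ be the largest step of the Harder–Narasimhan filtration whose graded pieces all have slope $\ge0$. Our main result is the following.

**Theorem 1.3.** *Let $X$ be a projective manifold of dimension $n\ge2$, and $\alpha$ a nef class with $\alpha^n=0$ and $K_X\cdot\alpha^{n-1}>0$. Then $\mathcal F_\alpha$ is a foliation of rank less than $n$. There are $c>0$ and a proper Zariski closed subset $Z\subset X$ such that a parametrized curve $\varphi$ not contained in $Z$ is $c$-controlled by $\alpha$ whenever one of the following holds.*

1. *$\varphi$ is not tangent to $\mathcal F_\alpha$. This is automatic if $\mathcal F_\alpha=0$.*
2. *$\mathcal F_\alpha$ is algebraically integrable.*
3. *$\mathcal F_\alpha$ is regular.*
4. *$n=2$.*

When $\alpha^n=0\ne\alpha^{n-1}$, the hypothesis $K_X\cdot\alpha^{n-1}>0$ holds as soon as $K_X+t\alpha$ is big for some $t$. This is how Serrano's conjecture enters.

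If $\alpha$ is pulled back from the base of a fibration in curves of genus at least two, the theorem is a form of the classical height inequality for curves over function fields (cf. [Gra65], [Voj91], [Mor95]). Our point is that no fibration is needed. The class $\alpha$ may be strictly nef, may have no effective multiple, and need not be rational.

The fibration is replaced by the following restriction theorem. It resembles that of Mehta and Ramanathan, but it concerns arbitrary curves of small $\alpha$-degree instead of general complete intersections. We write $u\succeq v$ for $u\ge v$ if $B$ is compact, and for $u\ge v-o(h_\varphi(A))$ if $B=\mathbb C$.

**Theorem 1.4.** *Let $X$ be a projective manifold of dimension $n\geq 2$, and $\alpha$ a nef class with $\alpha^n=0\ne\alpha^{n-1}$. Let $E\neq0$ be a torsion-free coherent sheaf on $X$, let $\pi:\mathbb P(E)\to X$ be its space of rank one quotients, and let $\xi$ be the tautological class.*

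*For every $a<\mu_{\min}(E)$ there are $t>0$ and a proper Zariski closed subset $Z\subset X$ with the following property. If $\psi:B\to\mathbb P(E)$ is holomorphic and $\varphi=\pi\circ\psi$ is a parametrized curve not contained in $Z$, then*
$$h_\psi(\xi)+t\,h_\varphi(\alpha)\succeq a\,h_\varphi(A).$$

**Remark 1.5.** We comment on the origin of the methods and on their limits.

1. The use of Siu's bigness criterion in Theorem 1.4 comes from the equidistribution of points of small height, due to Yuan [Yua08]; see [Gub08] for function fields. The induction over subvarieties is that of Zhang's arithmetic Nakai–Moishezon theorem [Zha95]. Slopes over function fields of several variables are treated in this spirit in [CM20].
2. Lifting curves to a projectivized cotangent sheaf goes back to Grauert [Gra65] and Bogomolov [Bog77]. The estimate in Lemma 4.1 is a version of McQuillan's tautological inequality, and Theorem 1.3 (4) relies on his theorem on parabolic leaves [McQ98].
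3. For compact curves on smooth surfaces with $\kappa\ge0$, Theorem 1.2 (1) can also be extracted from Miyaoka's inequality [Miy08].
4. We do not answer Question 1.1 in general. Our method says nothing about classes of numerical dimension at most $n-2$. For $n\ge3$ it also leaves open the curves tangent to $\mathcal F_\alpha$ when this foliation is singular and not algebraically integrable. We prove no new case of Serrano's conjecture itself.

On threefolds the exceptional set $Z$ disappears, and singularities are allowed.

**Corollary 1.6.** *Let $X$ be a normal projective threefold with $K_X$ $\mathbb Q$-Cartier. Let $L$ be a strictly nef $\mathbb Q$-Cartier divisor such that $L^2\not\equiv0$ and $K_X+tL$ is ample for some $t$. Then there are $c>0$ and a foliation $\mathcal F\subsetneq T_X$ such that every parametrized curve not tangent to $\mathcal F$ is $c$-controlled by $L$. If $L$ is big, one can take $\mathcal F=0$.*

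By [WZ21] and [OAI26], the ampleness hypothesis is automatic for $\mathbb Q$-factorial Gorenstein terminal threefolds.

## 2. Preliminary results

A *foliation* is a saturated subsheaf $\mathcal F\subseteq T_X$ closed under the Lie bracket. We allow $\mathcal F=0$. A parametrized curve is *tangent* to $\mathcal F$ if it meets the open set where $X$ is smooth and $\mathcal F$ is a subbundle, and its derivative takes values in $\mathcal F$ there.

For an entire curve $\varphi$ and a smooth closed real $(1,1)$-form $\theta$ in the class $\beta$, we put
$$h_\varphi(\beta)(r)=\int_1^r\frac{d\rho}{\rho}\int_{|z|<\rho}\varphi^*\theta .$$
Up to $O(1)$, this is independent of $\theta$ and compatible with pull-backs. The same holds for line bundles on singular projective varieties. If $\varphi$ is non-constant, then $h_\varphi(A)(r)\to\infty$. If moreover $\varphi$ does not extend to $\mathbb P^1$, then $\log r=o(h_\varphi(A)(r))$.

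**Lemma 2.1.** *Let $Y$ be a projective manifold and $\beta\in H^{1,1}(Y,\mathbb R)$.*

1. *If $\beta$ is nef, then $h_\varphi(\beta)\succeq0$ for every parametrized curve $\varphi$ in $Y$.*
2. *If $\beta$ is big, there is a proper Zariski closed subset $\Sigma\subset Y$ such that every $\varphi$ not contained in $\Sigma$ satisfies $h_\varphi(\beta)\ge0$ in the compact case, and $h_\varphi(\beta)\ge-O(1)$ in the entire case.*

*Proof.* For (1), the sum of $\beta$ and an arbitrarily small ample class is Kähler.

For (2), by [Dem92] the class $\beta$ contains a positive current $\theta+dd^cu$, where $u\le0$ has analytic singularities. Let $\Sigma$ be the polar set of $u$. If $\varphi$ is not contained in $\Sigma$, then $\varphi^*\theta+dd^c(u\circ\varphi)\ge0$. In the compact case we integrate over $B$. In the entire case we apply Jensen's formula and use $u\le0$. ∎

We shall often pass to a birational model $\sigma:X'\to X$, with an ample divisor $A'$. A parametrized curve meeting the open set over which $\sigma$ is an isomorphism lifts to $X'$. If $kA'-\sigma^*A$ is ample and the lift is $c$-controlled by $\sigma^*\beta$, then the original curve is $kc$-controlled by $\beta$.

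From here until the end of Section 5, $X$ is a projective manifold of dimension $n\geq 2$, and $\alpha$ is nef with $\alpha^n=0\neq\alpha^{n-1}$. The numerical class of $\gamma$ is non-negative on effective divisors, so it is movable [BDPP13].

We use two facts about slopes with respect to a movable class [GKP16]. Harder–Narasimhan filtrations exist, and $\mu_{\min}$ is additive on reflexive tensor products. In particular, every non-zero torsion-free quotient of $E^{\otimes k}$ has slope at least $k\mu_{\min}(E)$.

**Lemma 2.2.** *Suppose that $K_X\cdot\gamma>0$. Then $\mathcal F_\alpha$ is a foliation of rank less than $n$, and its conormal sheaf $\mathcal N:=(T_X/\mathcal F_\alpha)^\vee\subseteq\Omega^1_X$ satisfies $\mu_{\min}(\mathcal N)>0$.*

*Proof.* Since $\mu(T_X)<0$, the torsion-free sheaf $T_X/\mathcal F_\alpha$ is non-zero. By construction $\mu_{\max}(T_X/\mathcal F_\alpha)<0$, which gives the assertion on $\mathcal N$.

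The Lie bracket induces an $\mathcal O_X$-linear map $\bigwedge^2\mathcal F_\alpha\to T_X/\mathcal F_\alpha$. A non-zero image would have slope $\ge0$ as a quotient of $\mathcal F_\alpha^{\otimes2}$, and slope $<0$ as a subsheaf of the target. So this map vanishes. ∎

The next lemma converts the minimal slope into an inequality on every horizontal subvariety of $\mathbb P(E)$.

**Lemma 2.3.** *Let $E\neq 0$ be torsion-free, and let $Y\subseteq\mathbb P(E)$ be an integral closed subvariety of dimension $n+f$ dominating $X$. Let $d>0$ be the degree of $\xi^f$ on the general fibre of $Y\to X$. Then*
$$\pi_*(\xi^{f+1}\cap[Y])\cdot\gamma\ \ge\ (f+1)\,d\,\mu_{\min}(E).$$

*Proof.* The sheaf $W_k:=\pi_*\mathcal O_Y(k)$ is torsion-free. For $k\gg0$ it is a quotient of $\operatorname{Sym}^kE$, so $\mu(W_k)\ge k\mu_{\min}(E)$.

For $k\gg0$ the higher direct images of $\mathcal O_Y(k)$ also vanish. The Riemann–Roch theorem [Ful98, Theorem 18.3] then gives
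$$\operatorname{rk}W_k=\frac{d\,k^f}{f!}+O(k^{f-1}),\qquad c_1(W_k)\equiv\frac{k^{f+1}}{(f+1)!}\,\pi_*(\xi^{f+1}\cap[Y])+O(k^f).$$
Divide the slope inequality by $k$ and let $k\to\infty$. ∎

We close this section with two quoted results. The first is Popovici's transcendental form of Siu's criterion.

**Theorem 2.4** ([Pop16]). *Let $\beta_1,\beta_2$ be nef classes on a compact Kähler manifold of dimension $N$. If $\beta_1^N>N\,\beta_1^{N-1}\cdot\beta_2$, then $\beta_1-\beta_2$ is big.*

**Theorem 2.5** ([McQ98], cf. [Bru99]). *Let $S$ be a smooth projective surface with an ample divisor $A$. If $\varphi:\mathbb C\to S$ is Zariski dense and tangent to a foliation of rank one, then*
$$\liminf_{r\to\infty}\frac{h_\varphi(K_S)(r)}{h_\varphi(A)(r)}\le0 .$$

The references prove this on a blow-up $S'$ where the foliation is reduced, by showing that its tangent and normal bundles both have non-negative degree on a Nevanlinna current of $\varphi$. The statement on $S$ follows because $K_{S'/S}$ is effective and $\varphi$ is Zariski dense.

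## 3. Restriction to curves of small degree, Proof of Theorem 1.4

Fix $E$ and $a<\mu_{\min}(E)$. We omit pull-backs from the notation for classes. The key step is that the criterion of Theorem 2.4 loses nothing in the leading coefficient in $t$.

**Proposition 3.1.** *Let $Y\subseteq\mathbb P(E)$ be an integral closed subvariety dominating $X$, and let $\widetilde Y\to Y$ be a projective resolution. Then $\xi-aA+t\alpha$ is big on $\widetilde Y$ for $t\gg1$.*

*Proof.* Write $N=\dim Y=n+f$, and let $d$ be as in Lemma 2.3. Choose $b$ such that $H:=\xi+bA$ is ample on $\mathbb P(E)$ and $a+b>0$. Our class is the difference of the nef classes
$$\beta_1=H+t\alpha,\qquad\beta_2=(a+b)A.$$

Since $\alpha^n=0$ in the cohomology of $X$, the polynomial
$$P(t):=\beta_1^N-N\,\beta_1^{N-1}\cdot\beta_2$$
has degree at most $n-1$. As $N\binom{N-1}{n-1}=(f+1)\binom N{n-1}$, its coefficient of $t^{n-1}$ is
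$$\binom N{n-1}\,\alpha^{n-1}\cdot\Bigl(H^{f+1}-(f+1)(a+b)\,H^f\cdot A\Bigr).$$

The class $\alpha^{n-1}\cdot A^2$ vanishes on $X$ for reasons of degree. Hence
$$\alpha^{n-1}\cdot H^{f+1}=\alpha^{n-1}\cdot\bigl(\xi^{f+1}+(f+1)\,b\,\xi^f\cdot A\bigr),\qquad\alpha^{n-1}\cdot H^f\cdot A=\alpha^{n-1}\cdot\xi^f\cdot A.$$
By the projection formula, the coefficient equals
$$\binom N{n-1}\,(A\cdot\alpha^{n-1})_X\,\Bigl(\pi_*(\xi^{f+1}\cap[Y])\cdot\gamma-(f+1)\,d\,a\Bigr).$$
This is positive by Lemma 2.3. So $P(t)>0$ for $t\gg1$, and Theorem 2.4 applies. ∎

**Proof of Theorem 1.4.** Let $Y\subseteq\mathbb P(E)$ be an integral closed subvariety. We show by induction on $\dim Y$ that there are $t_Y>0$ and a proper closed subset $Z_Y\subset X$ for which the conclusion holds for all $\psi$ with image in $Y$.

By Lemma 2.1 (1), the conclusion is preserved when $t$ is increased. So finitely many subvarieties can be treated together, by taking the maximum of the $t_Y$ and the union of the $Z_Y$. The theorem is then the case of the irreducible components of $\mathbb P(E)$.

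If $Y$ does not dominate $X$, we take $Z_Y=\pi(Y)$, and there is nothing to prove. This covers $\dim Y<n$.

Suppose that $Y$ dominates $X$. By Proposition 3.1, we can choose $t$ such that $\beta:=\xi-aA+t\alpha$ is big on a resolution $\widetilde Y$. Let $\Sigma\subset\widetilde Y$ be given by Lemma 2.1 (2). Let $Y_1\subsetneq Y$ be the union of the image of $\Sigma$ and the locus over which $\widetilde Y\to Y$ is not an isomorphism.

If $\psi(B)\not\subseteq Y_1$, then $\psi$ lifts to a parametrized curve in $\widetilde Y$ not contained in $\Sigma$. Lemma 2.1 (2) gives
$$h_\psi(\xi)-a\,h_\varphi(A)+t\,h_\varphi(\alpha)\succeq0.$$
If $\psi(B)\subseteq Y_1$, then $\psi(B)$ lies in one of the finitely many irreducible components of $Y_1$, and the induction hypothesis applies. ∎

## 4. Curves transverse to the foliation, Proof of Theorem 1.3 (1)

In this section and the next we assume $K_X\cdot\gamma>0$. The first assertion of Theorem 1.3 is Lemma 2.2.

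Let $\varphi:B\to X$ be a parametrized curve which meets the regular locus of $\mathcal F_\alpha$ and is not tangent to $\mathcal F_\alpha$. Then the composite
$$\varphi^*\mathcal N\longrightarrow\varphi^*\Omega^1_X\longrightarrow\Omega^1_B$$
is non-zero. Its image is a line bundle. It therefore defines a lift $\psi:B\to\mathbb P(\mathcal N)$ of $\varphi$, together with a non-zero map $s:\psi^*\mathcal O(1)\to\Omega^1_B$.

**Lemma 4.1** (cf. [McQ98]). *If $B$ is compact, then $h_\psi(\xi)\le2g(B)-2$. If $B=\mathbb C$, then*
$$h_\psi(\xi)(r)\le O\bigl(\log r+\log h_\varphi(A)(r)\bigr)$$
*as $r\to\infty$ outside a set of finite measure.*

*Proof.* The compact case is immediate from the existence of $s$.

Let $B=\mathbb C$, and trivialize $\Omega^1_B$ by $dz$. Fix a smooth Hermitian metric on $\mathcal O(1)$ and a Kähler metric in $c_1(A)$.

Locally on $X$, choose $1$-forms $\theta_1,\dots,\theta_m$ generating $\mathcal N$. Their images $\bar\theta_i$ generate $\mathcal O(1)$, so $\max_i\|\bar\theta_i\|$ is bounded below by a positive constant over relatively compact subsets. Moreover $s(\bar\theta_i)=\theta_i(\varphi')$. Since $X$ is compact, we obtain $\|s\|\le C\|\varphi'\|$ on $\mathbb C$. The Poincaré–Lelong and Jensen formulas now give
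$$h_\psi(\xi)(r)\le\frac1{2\pi}\int_0^{2\pi}\log\|\varphi'(re^{i\vartheta})\|\,d\vartheta+O(1).$$

Put $T=h_\varphi(A)$. For large $r$, both $T$ and $rT'$ are positive and increasing. So outside a set of finite measure we have $T'\le T^2$ and $(rT')'\le(rT')^2$. For these $r$,
$$\int_0^{2\pi}\|\varphi'(re^{i\vartheta})\|^2\,d\vartheta=\frac{C'}{r}\,(rT')'\le C'\,r\,T^4 .$$
The lemma follows from the concavity of the logarithm. ∎

**Proof of Theorem 1.3 (1).** By Lemma 2.2 we can fix $0<a<\mu_{\min}(\mathcal N)$. Let $t$ and $Z$ be given by Theorem 1.4 for $E=\mathcal N$, and enlarge $Z$ to contain the singular locus of $\mathcal F_\alpha$. Suppose that $\varphi$ is neither contained in $Z$ nor tangent to $\mathcal F_\alpha$.

If $B$ is compact, Theorem 1.4 and Lemma 4.1 give
$$a\,h_\varphi(A)\le2g(B)-2+t\,h_\varphi(\alpha).\tag{4.1}$$

Let $B=\mathbb C$. If $\varphi$ extends to $\mathbb P^1$, then $h_\varphi(\alpha)/h_\varphi(A)$ tends to the corresponding ratio of degrees, which is at least $a/t$ by (4.1). Otherwise, Lemma 4.1 gives $h_\psi(\xi)\le o(h_\varphi(A))$ outside a set of finite measure. Theorem 1.4 then yields $\limsup h_\varphi(\alpha)/h_\varphi(A)\ge a/t$.

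In all cases we can take $c=\max\{2,t\}/a$. ∎

## 5. Curves tangent to the foliation, Proof of Theorem 1.3 (2)–(4)

By Section 4, it remains to treat the curves tangent to $\mathcal F_\alpha$. In particular we may assume $\mathcal F_\alpha\ne0$. In each case we find a divisor which is positive on $\gamma$ and non-positive on these curves, and we apply the following lemma.

**Lemma 5.1.** *Let $D$ be a divisor on $X$ with $D\cdot\gamma>0$. There are $c>0$ and a proper closed subset $Z\subset X$ such that a parametrized curve $\varphi$ not contained in $Z$ is $c$-controlled by $\alpha$, provided that*
$$h_\varphi(D)\le0\quad(B\text{ compact}),\qquad\liminf_{r\to\infty}\frac{h_\varphi(D)}{h_\varphi(A)}\le0\quad(B=\mathbb C).$$

*Proof.* Apply Theorem 1.4 with $E=\mathcal O_X(D)$ and $0<a<D\cdot\gamma$. It gives
$$h_\varphi(D)+t\,h_\varphi(\alpha)\succeq a\,h_\varphi(A),$$
so we can take $c=t/a$. ∎

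**Proof of Theorem 1.3 (2).** Choose a birational morphism $\sigma:X'\to X$ and a surjective morphism $p:X'\to W$ of projective manifolds, such that the induced foliation on $X'$ is generically $\ker dp$. The class $\alpha':=\sigma^*\alpha$ is nef, with $\alpha'^{\,n}=0\ne\alpha'^{\,n-1}$.

The conormal sheaf $\mathcal N'$ of the induced foliation is the saturation of $p^*\Omega^1_W$. Hence $\det\mathcal N'\sim p^*K_W+R$, where $R$ is effective and supported in the critical locus of $p$. By generic smoothness, $R$ does not dominate $W$. So there is an ample divisor $H$ on $W$ such that $p^*H-\det\mathcal N'$ is linearly equivalent to an effective divisor. Therefore
$$p^*H\cdot\alpha'^{\,n-1}\ \ge\ \det\mathcal N'\cdot\alpha'^{\,n-1}=\det\mathcal N\cdot\alpha^{n-1}>0,$$
by the projection formula and Lemma 2.2.

A tangent curve not contained in a suitable proper closed subset of $X$ lifts to $X'$, and its lift is contracted by $p$. We conclude by Lemma 5.1 on $X'$ with $D=p^*H$. ∎

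**Proof of Theorem 1.3 (3).** Take $D=\det\mathcal N$, so that $D\cdot\gamma>0$. Since $\mathcal F_\alpha$ is regular, we can extend Bott's flat partial connection on $\mathcal O_X(D)$ to a smooth connection. Its curvature gives a closed $2$-form $\eta$ which represents $c_1(D)$ and vanishes on every leaf. Thus $\varphi^*\eta=0$ for every tangent curve $\varphi$.

If $B$ is compact, this gives $h_\varphi(D)=0$.

If $B=\mathbb C$, Ahlfors' lemma (see [Bru99]) provides $r_k\to\infty$ such that the currents
$$\theta\longmapsto\frac1{h_\varphi(A)(r_k)}\int_1^{r_k}\frac{d\rho}\rho\int_{|z|<\rho}\varphi^*\theta$$
converge to a closed current $\Phi$. Since $\Phi$ is closed,
$$\lim_k\frac{h_\varphi(D)(r_k)}{h_\varphi(A)(r_k)}=\Phi(\eta)=0.$$
In both cases Lemma 5.1 applies. ∎

**Proof of Theorem 1.3 (4).** Here $\mathcal F_\alpha$ has rank one, and by (2) we may assume that it is not algebraically integrable. By Jouanolou's theorem [Jou78], it then has only finitely many invariant algebraic curves. We add them to $Z$.

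A tangent curve not contained in $Z$ is now a Zariski dense entire curve. By Theorem 2.5, it satisfies the hypothesis of Lemma 5.1 with $D=K_X$. ∎

## 6. Surfaces and threefolds, Proofs of Theorem 1.2 and Corollary 1.6

We need the birational form of Serrano's theorem ([Cha20], building on [CCP08]; see also [WZ21, Section 2]). It states that if $S'$ is a resolution of a normal projective surface and $L'$ is the pull-back of a strictly nef $\mathbb Q$-Cartier divisor, then $K_{S'}+tL'$ is big for $t\gg1$. Since $L'$ is nef and not numerically trivial, it follows that
$$L'^{\,2}=0\ \Longrightarrow\ K_{S'}\cdot L'>0.\tag{6.1}$$

**Proof of Theorem 1.2 (1).** Let $X'\to X$ be a resolution, $A'$ an ample divisor on $X'$, and $L'$ the pull-back of $L$. If $L'^{\,2}>0$, then $cL'-A'$ is big for some $c$, and we apply Lemma 2.1 (2). If $L'^{\,2}=0$, we apply (6.1) and Theorem 1.3 (4). In both cases, all parametrized curves not contained in some proper closed subset $Z\subset X$ are controlled with a uniform constant.

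A parametrized curve contained in $Z$ factors through the normalization of one of finitely many curves $\Gamma$. Since $L\cdot\Gamma>0$, it is controlled with the constant $(A\cdot\Gamma)/(L\cdot\Gamma)$. ∎

**Proof of Corollary 1.6.** Let $X'\to X$ be a resolution, and $L'$ the pull-back of $L$. If $L$ is big, we take $\mathcal F=0$ and apply Lemma 2.1 (2) as above. Otherwise $L^3=0$, and
$$K_{X'}\cdot L'^{\,2}=K_X\cdot L^2=(K_X+tL)\cdot L^2>0.$$
We then apply Theorem 1.3 (1) on $X'$, and let $\mathcal F$ be the induced foliation on $X$.

This proves the assertion for curves not contained in a proper closed subset $Z\subset X$. The set $Z$ is contained in a finite union of integral surfaces, and $L$ is strictly nef on each of them. So Theorem 1.2 (1) covers the remaining curves. ∎

For Theorem 1.2 (2), we use two facts from the classification of foliated surfaces ([McQ08], [Bru15, Chapters 7–9]). Let $\mathcal G$ be a rank one foliation with reduced singularities on a smooth projective surface.

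- If $\kappa(K_{\mathcal G})=-\infty$, then $\mathcal G$ is a fibration in rational curves or is birational to a *Hilbert modular foliation*. The latter is the foliation induced by one of the two projections on the quotient of the bidisc by an irreducible lattice, possibly cocompact.
- If $\kappa(K_{\mathcal G})=0$, then the positive part of the Zariski decomposition of $K_{\mathcal G}$ is numerically trivial.

**Proof of Theorem 1.2 (2).** The assertion is clear if $L$ is ample. Otherwise $L^2=0$ by the Nakai–Moishezon criterion, and $K_X\cdot L>0$ by (6.1). Put $\mathcal F:=\mathcal F_L$.

**Case 1: $\mathcal F=0$.** Fix a rational number $0<a<\mu_{\min}(\Omega^1_X)$. By Theorem 1.4, there are $t$ and $Z$ such that
$$\deg M+t\,h_\varphi(L)\ge a\,h_\varphi(A)\tag{6.2}$$
for every compact parametrized curve $\varphi$ not contained in $Z$, and every quotient line bundle $M$ of $\varphi^*\Omega^1_X$.

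Choose $b$ such that $\Omega^1_X\otimes\mathcal O_X(bA)$ is globally generated. Then $\deg M\ge-b\,h_\varphi(A)$ for all $\varphi$ and $M$. Since $L$ is positive on the finitely many curves in $Z$, we can increase $t$ so that (6.2) holds without exception. By the Barton–Kleiman criterion [Laz04, Chapter 6], $\Omega^1_X\langle tL-aA\rangle$ is nef. Hence $\Omega^1_X\langle tL\rangle$ is ample.

**Case 2: $\mathcal F$ has rank one.** Then $K_{\mathcal F}\cdot L\le0$, and we must show that $\mathcal F$ is one of the two exceptions.

Take a sequence of blow-ups $X'\to X$ such that the induced foliation $\mathcal G$ is reduced, and let $L'$ be the pull-back of $L$. Then $K_{\mathcal G}\cdot L'=K_{\mathcal F}\cdot L\le0$. If $\kappa(K_{\mathcal G})\ge1$, the moving part of a multiple of $K_{\mathcal G}$ covers $X'$ by $L'$-trivial curves, which contradicts strict nefness. If $\kappa(K_{\mathcal G})=-\infty$, we are done. So we may assume $\kappa(K_{\mathcal G})=0$.

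Then $K_{\mathcal G}\sim_{\mathbb Q}N$, where $N$ is effective with negative definite (or empty) support. Every component of $N$ is $L'$-trivial. Let $X'\to\overline X$ be the analytic contraction of $\operatorname{Supp}N$.

On $U:=X'\setminus\operatorname{Supp}N$ the line bundle $K_{\mathcal G}$ is torsion. So there is a connected finite étale cover $U'\to U$ on which the foliation is generated by a vector field $v$. Extend this cover to a generically finite morphism $\rho:W\to X'$, with $W$ smooth and projective and $\rho^{-1}(U)=U'$.

Let $\overline Y$ be the Stein factorization of $W\to\overline X$. It is a normal surface containing $U'$ with finite complement. Hence $v$ extends to $\overline Y$, and its flow lifts to the minimal resolution $S$ of $\overline Y$.

The birational morphism $W\to S$ contracts only curves outside $U'$, and these are $\rho^*L'$-trivial. So $\rho^*L'$ descends to a nef $\mathbb Q$-divisor $L_S$ on the projective surface $S$, with $L_S^2=0$. The ramification divisor of $\rho$ also lies outside $U'$. Therefore
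$$K_S\cdot L_S=K_W\cdot\rho^*L'=(\deg\rho)\,K_X\cdot L>0.\tag{6.3}$$
By strict nefness, $S$ is not covered by $L_S$-trivial curves.

Let $G\subseteq\operatorname{Aut}^0(S)$ be the Zariski closure of the flow of $v$. If $G$ had a dense orbit, the wedge product of two vector fields would give a non-zero section of $-K_S$, against (6.3). So the general orbits of $G$ are curves, and they are the general leaves. If $G$ contains a positive-dimensional linear subgroup, these curves are rational, and $\mathcal F$ is a pencil of rational curves.

It remains to exclude the case where $G$ is an abelian variety. A faithful action of an abelian variety has finite stabilizers, so $G$ is then an elliptic curve. Choose a smooth curve $\Gamma\to S$ such that $G\times\Gamma\to S$ is surjective, and let $M$ be the pull-back of $L_S$.

Put $e_1=[\{0\}\times\Gamma]$ and $e_2=[G\times\{\mathrm{pt}\}]$. The orthogonal complement of $e_1,e_2$ in $\operatorname{NS}(G\times\Gamma)_{\mathbb Q}$ is identified with $\operatorname{Hom}(\operatorname{Jac}\Gamma,G)_{\mathbb Q}$, by sending a morphism $w:\Gamma\to G$ to the orthogonal projection $\delta_w$ of its graph. Write
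$$M\equiv x\,e_1+y\,e_2+\delta_u .$$
Here $x=M\cdot e_2>0$, since $S$ is not covered by $L_S$-trivial curves.

Choose an integer $m>0$ such that $mu/x$ is induced by a morphism $w:\Gamma\to G$. A fibre $F$ of the map $G\times\Gamma\to G$, $(z,q)\mapsto mz-w(q)$, has class
$$F\equiv m^2e_1+(\deg w)\,e_2+m\,\delta_w.$$
Thus $M\equiv(x/m^2)F+y'e_2$ for some $y'$. From $M^2=F^2=0$ we get $y'=0$. Then $M\cdot F=0$, so $S$ is covered by $L_S$-trivial curves, a contradiction. ∎

We conclude with three examples on the sharpness of the statements.

**Example 6.1.** The genus term is needed for every strictly nef, non-ample Cartier divisor $L$ on a smooth surface. Indeed, $L^2=0$ and $K_X\cdot L>0$, so $|K_X+mL|\ne\emptyset$ for $m\gg0$ by Riemann–Roch. Each member has $L$-degree $K_X\cdot L$, hence at most $K_X\cdot L$ components, while its $A$-degree tends to infinity with $m$. So there are integral curves of bounded $L$-degree and unbounded $A$-degree.

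**Example 6.2.** On Mumford's ruled surface $X\to C$, the cotangent bundle has the quotient $K_{X/C}\equiv-2L$. On a smooth compact irreducible quotient of the bidisc, the canonical bundle $L$ of either tautological foliation is strictly nef with $L^2=0$, and it is a direct summand of $\Omega^1_X$. In both cases $\Omega^1_X\langle tL\rangle$ has a rank one quotient of square zero for every $t$, so it is never ample.

**Example 6.3.** The hypothesis $K_X\cdot\alpha^{n-1}>0$ in Theorem 1.3 cannot be weakened to $\ge0$. Let $X$ be the blow-up of $\mathbb P^2$ in nine very general points, and $\alpha=-K_X$. The $(-1)$-curves are rational and Zariski dense. They have $\alpha$-degree one and unbounded $A$-degree.
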